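\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\kk}{\Bbbk}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\moddo}{\mathrm{mod}_0{-}}
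\newcommand{\Modd}{\mathrm{Mod}{-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[Thick subcategories and chains of vector bundles]
{Thick subcategories on weighted projective curves and descending chains of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elagin proved that a thick subcategory on a weighted projective curve is big
(it is the orthogonal to an exceptional collection of torsion sheaves) or
quiver-like (it is described by nilpotent representations of a quiver). We give
a short proof of this theorem, for both the triangulated and the abelian
subcategory. If the abelian subcategory has finite length, we write down an
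equivalence with nilpotent representations. If not, it contains an infinite
descending chain of vector bundles, and this forces it to be big. The proof
needs no induction on weights, no classification of subcategories in tubes,
and no dg or $A_\infty$-categories.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the classification of thick subcategories in the
derived category $D^b(\coh\X)$ of a weighted projective curve $\X$ over an
algebraically closed field $\kk$. Here \emph{thick} means full, triangulated
and closed under direct summands. Curves without weights were treated by
Elagin and Lunts~\cite{EL}, and the general case by Elagin~\cite{El}. The
answer involves two kinds of subcategories.

\begin{definition}
For a quiver $Q$, possibly infinite, let $\Modd\kk Q$ be the category of its
right representations. The finite-dimensional nilpotent ones form a subcategory
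$\moddo\kk Q$, and the complexes with cohomology in $\moddo\kk Q$ form a
subcategory $D^b_0(\kk Q)\subset D^b(\Modd\kk Q)$. An abelian (resp.\
triangulated) category is \emph{quiver-like} if it is equivalent to some
$\moddo\kk Q$ (resp.\ $D^b_0(\kk Q)$).
\end{definition}

\begin{definition}
A thick subcategory $\cE\subset D^b(\coh\X)$ is \emph{small} if some
exceptional collection of torsion sheaves, possibly empty, generates it. For
such $\cE$, the categories $\cE^\perp$ and $\cE^\perp\cap\coh\X$ are called
\emph{big}.
\end{definition}

\begin{theorem}[{Elagin, \cite[Th.~8.2]{El}}]
\label{th_elagin}
For any thick subcategory $\cT\subset D^b(\coh\X)$, the categories $\cT$ and
$\cS=\cT\cap\coh\X$ are both big or both quiver-like.
\end{theorem}

We reprove Theorem~\ref{th_elagin} by asking whether the abelian category $\cS$
has finite length, that is, whether each of its objects has a finite
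composition series \emph{in $\cS$}.

\begin{theoremintro}[See Theorem~\ref{th_finite}]
\label{th_A}
If $\cS$ has finite length, then $\cT$ and $\cS$ are quiver-like.
\end{theoremintro}

\begin{theoremintro}[See Theorem~\ref{th_infinite}]
\label{th_B}
If $\cS$ does not have finite length, then $\cT$ and $\cS$ are big.
\end{theoremintro}

The main simplification is in Theorem~\ref{th_B}. Its counterpart in the
original proof is \cite[Lemma~7.8]{El}, which says that $\cS$ is big once it
contains a non-zero vector bundle and a sphere-like torsion sheaf. That lemma
is proved in five steps by induction on the weights, with
\cite[Lemma~4.1]{EL} as the base. The induction requires the description of
thick subcategories in tubes and in representations of linear quivers
\cite[Props.~5.1 and~5.2]{El}. It also requires identifying the orthogonal to
an exceptional torsion sheaf in terms of another weighted curve
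\cite[Prop.~6.13]{El}. For weighted projective lines, the same statement was
obtained independently by Cheng \cite[Prop.~6.2, Th.~6.3]{Cheng}.

Our argument uses none of these results and never changes the curve. Let $\cV$
be the class of vector bundles in $\cS$. If $\cS$ does not have finite length,
then $\cV$ contains an infinite descending chain. A count of lengths shows that
every non-zero vector bundle receives a non-zero map from some member of such a
chain (Lemma~\ref{lemma_chain}). Hence a sheaf receiving no non-zero maps from
$\cV$ is a sum of exceptional torsion sheaves, and $\Ext^1$ from $\cV$ to it
vanishes automatically. Up to sheaves of this kind, any sheaf is then the
cokernel of a map in $\cV$ (Lemma~\ref{lemma_sod}), and Theorem~\ref{th_B}
follows formally.

Several ingredients have earlier sources. Descending chains of bundles,
constructed from a given torsion sheaf, appear in \cite[Lemma~4.1]{EL} and
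\cite[Lemma~7.8]{El}, and the former also presents any sheaf as a cokernel of a
map of bundles. The two successive approximations in Lemma~\ref{lemma_sod} are
a standard device of perpendicular calculus, see \cite{GL}, \cite{KS} and, for
a rigid object in place of $\cV$, \cite[Prop.~3.3]{Cheng}. The lifting of
extensions there is the one used by Ingalls and Thomas~\cite{IT} to pass from
wide subcategories to torsion classes. Lemma~\ref{lemma_small} is proved in the
same way as \cite[Cor.~3.5]{Cheng}. What we add is Lemma~\ref{lemma_chain} and
the observation that it makes these devices applicable to $\cV$ directly.

As a statement, Theorem~\ref{th_A} is known. Descriptions of hereditary finite
length categories by quivers go back to Gabriel~\cite{Gabriel} and to Deng and
Xiao~\cite{DX}, see also \cite[Sect.~5]{Eriksen}. In \cite[Sect.~4]{El} such a
description is deduced from the theory of minimal $A_\infty$-models, and the
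introduction of~\cite{El} sketches another route through pseudocompact algebras
and coalgebras. We define the equivalence by a single
formula~\eqref{eq_functor} and check it by hand. The formula is an elementary
instance of a twisted complex~\cite{BK}. It is built from two-term injective
resolutions, which were used in \cite[Lemma~3.5]{EL} to prove formality of a dg
algebra.

\subsection{Outline}
Section~\ref{section_background} fixes notation. Theorem~\ref{th_A} is proved in
Section~\ref{section_QL}. Section~\ref{section_wpc} lists the basic properties
of weighted projective curves that we use. Theorem~\ref{th_B} is proved in
Section~\ref{section_big}, which is independent of Section~\ref{section_QL}.
In Section~\ref{section_main} we combine the two results.

\section{Background and notation}
\label{section_background}

The field $\kk$ is algebraically closed and all categories are $\kk$-linear.
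Subcategories are full and closed under isomorphisms.

\subsection{Background on triangulated categories}
Let $\cD$ be a triangulated category, and put
$\Hom^\bullet(F,G)=\bigoplus_p\Hom(F,G[p])$. For a class of objects $\cV$, we
write $\langle\cV\rangle$ for the smallest thick subcategory containing $\cV$.
The orthogonals $\cV^\perp$ and ${}^\perp\cV$ consist of the objects $F$ with
$\Hom^\bullet(\cV,F)=0$ and $\Hom^\bullet(F,\cV)=0$ respectively. They are
thick, and do not change if $\cV$ is replaced by $\langle\cV\rangle$.

Thick subcategories $\cT_1,\ldots,\cT_n$ form a \emph{semi-orthogonal
decomposition} $\cD=\langle\cT_1,\ldots,\cT_n\rangle$ if
$\cT_i\subset\cT_j^\perp$ for $i<j$ and they generate $\cD$ under cones.
Objects $E_1,\ldots,E_n$ form an \emph{exceptional collection} if
$\Hom^\bullet(E_i,E_i)=\kk$ and $\Hom^\bullet(E_j,E_i)=0$ for $i<j$. We need two
standard facts, see~\cite{Bondal}.
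\begin{enumerate}
\item[(T1)] If $\cD=\langle\cT_1,\cT_2\rangle$, then any $F\in\cD$ lies in an
exact triangle $F_2\to F\to F_1\to F_2[1]$ with $F_i\in\cT_i$. Consequently
$\cT_2={}^\perp\cT_1$, and $\cT=\langle\cT\cap\cT_1,\cT_2\rangle$ for any thick
subcategory $\cT\supset\cT_2$.
\item[(T2)] If all spaces $\Hom^\bullet(F,G)$ in $\cD$ are finite-dimensional
and $\cE\subset\cD$ is generated by an exceptional collection, then
$\cD=\langle\cE^\perp,\cE\rangle$.
\end{enumerate}

\subsection{Background on hereditary categories}
\label{section_hereditary}
An abelian category $\cA$ is \emph{hereditary} if $\Ext^p_\cA=0$ for $p\ge2$.
This is equivalent to right exactness of all functors $\Ext^1_\cA(F,-)$, see
\cite[Lemma~A.1]{RvdB}. In this case any object of $D^b(\cA)$ splits into the
sum of its shifted cohomology objects \cite[Prop.~4.4.15]{Kr}. In particular,
the cone of a morphism $f$ in $\cA$ is $(\ker f)[1]\oplus\coker f$.

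It follows that for a thick subcategory $\cT\subset D^b(\cA)$, the subcategory
$\cS=\cT\cap\cA$ is closed under kernels, cokernels, extensions and direct
summands. So $\cS$ is abelian and its inclusion in $\cA$ is exact. Also, $\cT$
consists of the complexes with cohomology in $\cS$ (cf.~\cite{Bruning}).

\section{Finite length subcategories and quivers}
\label{section_QL}

In this section we prove Theorem~\ref{th_A}. We begin with the usual
d\'evissage.

\begin{lemma}
\label{lemma_devissage}
Let $\Phi\colon\cB\to\cA$ be an exact functor between hereditary abelian
categories, where $\cB$ has finite length. Assume that $\Phi$ is bijective on
$\Hom$ and $\Ext^1$ between simple objects of $\cB$. Then $\Phi$ induces an
equivalence of $D^b(\cB)$ with the triangulated subcategory of $D^b(\cA)$
generated by the images of the simple objects.
\end{lemma}
\begin{proof}
For simple $S,S'\in\cB$, the map $\Hom(S,S'[p])\to\Hom(\Phi S,\Phi S'[p])$ is
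bijective for all $p$, since both sides vanish for $p\ne0,1$. Simple objects
generate $D^b(\cB)$ under shifts and cones. So $D^b(\cB)\to D^b(\cA)$ is fully
faithful by the five lemma, and its image is as stated.
\end{proof}

A right representation $M$ of a quiver $Q$ consists of a vector space $M_i$ for
each vertex $i$ and a linear map $M_a\colon M_i\to M_j$ for each arrow
$a\colon j\to i$. Let $s_i$ be the one-dimensional representation at $i$ on
which all arrows act by zero. The objects of $\moddo\kk Q$ are the finite
iterated extensions of the $s_i$. They form a Serre subcategory of the
hereditary category $\Modd\kk Q$, so $\Ext^1$ is the same in both categories.
Thus $\Ext^1$ is right exact on $\moddo\kk Q$, and $\moddo\kk Q$ is hereditary.
Lemma~\ref{lemma_devissage}, applied to the inclusion, gives
\begin{equation}
\label{eq_D0}
D^b(\moddo\kk Q)\cong D^b_0(\kk Q).
\end{equation}

The next theorem will be applied to $\cA=\coh\X$ and $\cG=\Qcoh\X$.

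\begin{theorem}
\label{th_finite}
Let $\cA$ be an essentially small hereditary abelian category with
finite-dimensional $\Hom$ and $\Ext^1$ spaces. Assume that $\cA$ is a Serre
subcategory of a hereditary abelian category $\cG$ with enough injectives. Let
$\cT\subset D^b(\cA)$ be a thick subcategory such that $\cS=\cT\cap\cA$ has
finite length. Then $\cT$ and $\cS$ are quiver-like.
\end{theorem}
\begin{proof}
Let $t_i$, $i\in I$, represent the isomorphism classes of simple objects of
$\cS$. By Schur's lemma, $\End(t_i)=\kk$ and $\Hom(t_i,t_j)=0$ for $i\ne j$.
Let $Q$ be the quiver with vertex set $I$ whose arrows $a\colon j\to i$ index a
basis $\{\varepsilon_a\}$ of $\Ext^1(t_i,t_j)$.

Choose injective resolutions in $\cG$,
\begin{equation}
\label{eq_resolution}
0\to t_i\to J_i^0\xrightarrow{d_i}J_i^1\to0.
\end{equation}
Since $J^1_j$ and $J^0_j$ are injective, both maps
$$\Hom(J_i^0,J_j^1)\to\Hom(t_i,J_j^1)\to\Ext^1(t_i,t_j)$$
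are onto. Lift each $\varepsilon_a$ to a morphism $\xi_a\colon J_i^0\to J_j^1$.
For $M\in\moddo\kk Q$ put $\Phi(M)=\ker d_M$, where
\begin{equation}
\label{eq_functor}
d_M=\sum_i1\otimes d_i-\sum_aM_a\otimes\xi_a\colon\quad
\bigoplus_iM_i\otimes J_i^0\longrightarrow\bigoplus_iM_i\otimes J_i^1.
\end{equation}
All the sums have finitely many non-zero terms, and the two-term
complex~\eqref{eq_functor} is a $\kk$-linear exact functor of $M$.

For $M=s_i$ we have $d_M=d_i$, which is onto with kernel $t_i$. By the snake
lemma and induction on the length of $M$, the map $d_M$ is always onto and its
kernel is an iterated extension of objects $t_i$. So we get an exact functor
$$\Phi\colon\moddo\kk Q\to\cS\subset\cA,\qquad\Phi(s_i)=t_i.$$

Clearly $\Phi$ is bijective on $\Hom(s_i,s_j)$. The space $\Ext^1(s_i,s_j)$ has
a basis formed by the extensions $0\to s_j\to M^a\to s_i\to0$, one for each
arrow $a\colon j\to i$. In $M^a$ the arrow $a$ takes a lift of $1\in s_i$ to
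$1\in s_j$, and all other arrows act by zero. Whether or not $i=j$, we have
$$d_{M^a}=\begin{pmatrix}d_i&0\\-\xi_a&d_j\end{pmatrix}\colon
J_i^0\oplus J_j^0\to J_i^1\oplus J_j^1.$$
The kernel of this map is the fibre product of $\xi_a|_{t_i}\colon t_i\to J_j^1$
and $d_j\colon J_j^0\to J_j^1$. In other words,
$0\to t_j\to\Phi(M^a)\to t_i\to0$ is the pull-back of the
resolution~\eqref{eq_resolution} of $t_j$ along $\xi_a|_{t_i}$, and its class is
$\varepsilon_a$. Thus $\Phi$ takes a basis of $\Ext^1(s_i,s_j)$ to a basis of
$\Ext^1(t_i,t_j)$.

Since $\cS$ has finite length, the $t_i$ generate $\cT$ under shifts and cones.
By Lemma~\ref{lemma_devissage}, $\Phi$ induces an equivalence
$D^b(\moddo\kk Q)\to\cT$, so $\cT\cong D^b_0(\kk Q)$ by~\eqref{eq_D0}. In
particular, $\Phi$ is fully faithful and any $F\in\cS$ is isomorphic to
$\Phi(M^\bullet)$ for some complex $M^\bullet$. Then
$F\cong\Phi(H^0(M^\bullet))$ by exactness, so $\Phi\colon\moddo\kk Q\to\cS$ is
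an equivalence too.
\end{proof}

\section{Weighted projective curves}
\label{section_wpc}

A weighted projective curve $\X=(X,w)$ consists of a connected smooth
projective curve $X$ and a positive integer $w(x)$ for each closed point $x$,
equal to $1$ for almost all $x$. One can define $\coh\X$ as the category of
coherent sheaves on the root stack of $X$ of order $w(x)$ at each $x$. We call
its objects \emph{sheaves}. A sheaf is \emph{torsion} if it has finite length in
$\coh\X$, and is a \emph{vector bundle} if it has no non-zero torsion
subsheaves. Subsheaves and extensions of vector bundles are vector bundles.

We use only the following basic properties, see \cite{LR}, \cite{RvdB} and the
summary in \cite[Sect.~2]{AK}.
\begin{enumerate}
\item[(C1)] The category $\coh\X$ is essentially small, abelian and hereditary.
Its objects are Noetherian, and its $\Hom$ and $\Ext^1$ spaces are
finite-dimensional. It is a Serre subcategory of $\Qcoh\X$, which is hereditary
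and has enough injectives.
\item[(C2)] (Serre duality.) There is an autoequivalence $\tau$ of $\coh\X$
such that $\Ext^1(F,G)\cong\Hom(G,\tau F)^*$ for all sheaves $F,G$.
\item[(C3)] Each sheaf splits into a torsion summand and a vector bundle. The
rank of a sheaf is a non-negative integer, additive in short exact sequences
and vanishing exactly on torsion sheaves.
\item[(C4)] The category of torsion sheaves is the direct sum over $x\in X$ of
the categories of sheaves supported at $x$. There are $w(x)$ simple sheaves at
$x$, permuted cyclically by $\tau$. An indecomposable torsion sheaf has a unique
composition series, with factors $S,\tau S,\ldots,\tau^{l-1}S$ starting from the
top. It is determined by its top $S$ and its length $l$.
\item[(C5)] A non-zero vector bundle has a non-zero fibre at each point $x$, and
therefore a simple quotient supported at $x$.
\end{enumerate}

\begin{definition}
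An indecomposable torsion sheaf supported at $x$ is \emph{short} if its length
is less than $w(x)$.
\end{definition}

The next lemma is well known.

\begin{lemma}
\label{lemma_short}
\begin{enumerate}
\item Up to isomorphism there are finitely many short sheaves, and they are
exceptional.
\item $\Ext^1(V,T)=0$ for any vector bundle $V$ and torsion sheaf $T$.
\item Let $V\ne0$ be a vector bundle and $T$ a torsion sheaf. If $\Hom(V,T)=0$
or $\Ext^1(T,V)=0$, then $T$ is a direct sum of short sheaves.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (C4), the number of short sheaves is $\sum_xw(x)(w(x)-1)$. Let $E$ be
short with top $S$. Then $S$ is a composition factor of every non-zero quotient
of $E$, but not of $\ker(E\to S)$ or of $\tau E$. Hence $\End(E)$ embeds into
$\Hom(E,S)=\kk$, and $\Ext^1(E,E)\cong\Hom(E,\tau E)^*=0$.

(2) We have $\Ext^1(V,T)\cong\Hom(T,\tau V)^*=0$, as $\tau V$ is a vector bundle.

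(3) Suppose that $T$ has an indecomposable summand $T'$, supported at $x$,
which is not short. Then every simple sheaf at $x$ is a composition factor of
both $T'$ and $\tau T'$. By (2), $\Hom(V,-)$ is exact on torsion sheaves. So
(C5) gives $\Hom(V,T')\ne0$ and $\Ext^1(T',V)\cong\Hom(V,\tau T')^*\ne0$.
\end{proof}

\section{Descending chains and big subcategories}
\label{section_big}

In this section we prove Theorem~\ref{th_B}. The key step is the following.

\begin{lemma}
\label{lemma_chain}
Let $V_0\supsetneq V_1\supsetneq V_2\supsetneq\ldots$ be an infinite chain of
vector bundles on $\X$, and let $W\ne0$ be a vector bundle. Then
$\Hom(V_n,W)\ne0$ for some $n$.
\end{lemma}
\begin{proof}
Assume the contrary. Then for all $m\le n$ we have an exact sequence
$$0\to\Ext^1(V_m/V_n,W)\to\Ext^1(V_m,W)\to\Ext^1(V_n,W)\to0.$$
So the numbers $\dim\Ext^1(V_n,W)$ do not increase with $n$, and neither do the
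numbers $\rank V_n$. Dropping the first few terms of the chain, we may assume
that both are constant. Then $V_0/V_n$ is torsion and $\Ext^1(V_0/V_n,W)=0$.
By Lemma~\ref{lemma_short}(3), $V_0/V_n$ is a direct sum of short sheaves.

If $E$ is short and $E^{\oplus r}$ is a quotient of $V_0$, then
$r=\dim\Hom(E^{\oplus r},E)\le\dim\Hom(V_0,E)$. Therefore
$$n\le\len(V_0/V_n)\le\sum_{E\ \text{short}}\dim\Hom(V_0,E)\cdot\len E$$
for all $n$. This is impossible, because the sum is finite by
Lemma~\ref{lemma_short}(1).
\end{proof}

For the rest of the section, $\cT\subset D^b(\coh\X)$ is a thick subcategory
such that $\cS=\cT\cap\coh\X$ does \textbf{not} have finite length. Let $\cV$ be
the class of vector bundles in $\cS$; it is closed under extensions. Put
$$\cN=\cV^\perp\subset D^b(\coh\X).$$

\begin{lemma}
\label{lemma_orthogonal}
Let $F$ be a sheaf with $\Hom(V,F)=0$ for all $V\in\cV$. Then $F$ lies in $\cN$
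and is a direct sum of short sheaves.
\end{lemma}
\begin{proof}
Take an object of infinite length in $\cS$ and split it as in (C3). Both
summands lie in $\cS$ and the torsion one has finite length. So some
$V_0\in\cV$ has infinite length in $\cS$. Being Noetherian, $V_0$ cannot be
Artinian in $\cS$, and we get an infinite chain
$V_0\supsetneq V_1\supsetneq\ldots$ in $\cV$. By Lemma~\ref{lemma_chain}, the
vector bundle summand of $F$ is zero. Thus $F$ is torsion, and parts (2) and (3)
of Lemma~\ref{lemma_short} apply.
\end{proof}

\begin{lemma}
\label{lemma_sod}
There is a semi-orthogonal decomposition
$D^b(\coh\X)=\langle\cN,\langle\cV\rangle\rangle$.
\end{lemma}
\begin{proof}
We claim that any sheaf $F$ admits a morphism $f\colon A\to F$ with $A\in\cV$
and $\coker f\in\cN$. As $F$ is Noetherian, among all morphisms from objects of
$\cV$ to $F$ there is one, $f\colon A\to F$, with maximal image. Take any
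$g\colon V\to\coker f$ with $V\in\cV$. Pulling back $F$ along $g$ gives a class
in $\Ext^1(V,\im f)$. This class lifts to $\Ext^1(V,A)$ because $\coh\X$ is
hereditary. So there is a commutative diagram with exact rows
$$\xymatrix{
0\ar[r]&A\ar[r]\ar@{->>}[d]^{f}&A'\ar[r]\ar[d]^{f'}&V\ar[r]\ar[d]^{g}&0\\
0\ar[r]&{\im f}\ar[r]&F\ar[r]&{\coker f}\ar[r]&0.
}$$
Here $A'\in\cV$ and $\im f'\supset\im f$. By maximality $\im f'=\im f$, so
$g=0$. Now $\coker f\in\cN$ by Lemma~\ref{lemma_orthogonal}, as claimed.

Applying the claim to $\ker f$, we find $h\colon B\to\ker f$ with $B\in\cV$ and
$\coker h\in\cN$. Consider the exact sequence
$$0\to\coker h\to A/\im h\to F\to\coker f\to0.$$
The sheaf $A/\im h$ is the cokernel of a morphism $B\to A$, so it lies in
$\langle\cV\rangle$ (see Section~\ref{section_hereditary}). Hence $\cN$ and
$\langle\cV\rangle$ generate every sheaf $F$ under cones, and therefore all of
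$D^b(\coh\X)$. They are semi-orthogonal by the definition of $\cN$.
\end{proof}

\begin{lemma}
\label{lemma_small}
Any thick subcategory $\cM\subset\cN$ is small.
\end{lemma}
\begin{proof}
The members of an exceptional collection are pairwise non-isomorphic. So by
Lemma~\ref{lemma_short}(1) there is a longest exceptional collection of short
sheaves in $\cM$. Let $\cE$ be the subcategory it generates. If the thick
subcategory $\cM\cap\cE^\perp$ were non-zero, it would contain a non-zero sheaf,
and hence a short sheaf by Lemma~\ref{lemma_orthogonal}. Putting this sheaf in
front would lengthen the collection. So $\cM\cap\cE^\perp=0$, and $\cM=\cE$
by~(T2).
\end{proof}

\begin{theorem}
\label{th_infinite}
Let $\cT\subset D^b(\coh\X)$ be a thick subcategory such that
$\cS=\cT\cap\coh\X$ does not have finite length. Then $\cT$ and $\cS$ are big.
\end{theorem}
\begin{proof}
Put $\cM=\cT\cap\cN$ and $\cE=\cN\cap\cM^\perp$. Both are small by
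Lemma~\ref{lemma_small}. We have $\cN=\langle\cE,\cM\rangle$ by (T2), and
$\cT=\langle\cM,\langle\cV\rangle\rangle$ by Lemma~\ref{lemma_sod} and (T1).
Therefore
$$D^b(\coh\X)=\langle\cN,\langle\cV\rangle\rangle
=\langle\cE,\cM,\langle\cV\rangle\rangle=\langle\cE,\cT\rangle.$$
By (T1) and Serre duality, $\cT={}^\perp\cE=(\tau^{-1}\cE)^\perp$. The
subcategory $\tau^{-1}\cE$ is small along with $\cE$, so $\cT$ and $\cS$ are big.
\end{proof}

\section{Main result}
\label{section_main}

\begin{proof}[Proof of Theorem~\ref{th_elagin}]
If $\cS$ has finite length, then $\cT$ and $\cS$ are quiver-like by
Theorem~\ref{th_finite}, whose assumptions hold for $\coh\X\subset\Qcoh\X$
by~(C1). Otherwise $\cT$ and $\cS$ are big by Theorem~\ref{th_infinite}.
\end{proof}

We conclude by recovering the criterion \cite[Lemma~7.8]{El}, on which the
original proof rests. It is contained in the implication
(2)~$\Rightarrow$~(1) below, since a sphere-like torsion sheaf is indecomposable
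and not exceptional, hence not short.

\begin{corollary}
For a thick subcategory $\cT\subset D^b(\coh\X)$ and $\cS=\cT\cap\coh\X$, the
following are equivalent:
\begin{enumerate}
\item $\cS$ is big;
\item $\cS$ contains a non-zero vector bundle and an indecomposable torsion
sheaf that is not short;
\item $\cS$ does not have finite length.
\end{enumerate}
In particular, $\cS$ is never both big and quiver-like.
\end{corollary}
\begin{proof}
(1) $\Rightarrow$ (2). Let $\cT=\langle E_1,\ldots,E_n\rangle^\perp$ for an
exceptional collection of torsion sheaves. By (T2), $\cS$ and the $E_i$ generate
$D^b(\coh\X)$, so $\cS$ cannot consist of torsion sheaves. By (C3) it contains a
non-zero vector bundle. It also contains the simple sheaf at any point of weight
$1$ outside the supports of the $E_i$, and this sheaf is not short.

(2) $\Rightarrow$ (3). Let $T\in\cS$ be a torsion sheaf as in (2). By
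Lemma~\ref{lemma_short}(3), any non-zero vector bundle $V\in\cS$ has a non-zero
map to $T$. The kernel is a proper subsheaf of $V$ and is again a non-zero
vector bundle in $\cS$. Repeating, we get an infinite descending chain in $\cS$.

(3) $\Rightarrow$ (1) is Theorem~\ref{th_infinite}.
\end{proof}

\end{document}
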